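\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Eh}{\mathbb E_{h\in[H]}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of the averaged dynamical Chowla theorems]
{A short proof of the averaged dynamical generalizations of Chowla's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

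\begin{document}

\begin{abstract}
In 2026, Wang and Yi showed that the averaged Chowla conjecture extends to
all uniquely ergodic systems, whether one sums over the integers, over the
primes, or over prime tuples. In this article, we give a short proof of
their three theorems, in wider ranges of the shifts. It rests on two
elementary inequalities. The first deduces the non-pretentiousness of
$e^{2\pi i\theta\Omega(n)}$, uniformly in $\theta$, from that of the
Liouville function. The second bounds cross-correlations by
autocorrelations on a short range of shifts, and removes the circle method
from the two cases involving primes.
\end{abstract}

\maketitle

\section{Introduction and main results}

For $n=p_1^{e_1}\cdots p_s^{e_s}$ put $\Omega(n)=e_1+\dots+e_s$, and let
$\lambda=(-1)^\Omega$ be the Liouville function. Chowla's conjecture
\cite{Chowla} of 1965 says that $\lambda(n+h_1)\cdots\lambda(n+h_k)$ has
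mean zero when the shifts are distinct. It was established on average over
the shifts by Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT} in 2015. Averaged
versions along primes and along prime tuples followed in 2022, in work of
Lichtman \cite{Lichtman} and of Lichtman and Ter\"av\"ainen \cite{LT}.

Throughout, $T$ is a continuous self-map of a compact metric space $X$ with
exactly one invariant Borel probability measure $\nu$, and
$\nu(f)=\int_Xf\,d\nu$. Also in 2022, Bergelson and Richter \cite{BR} showed
that every sequence $(T^{\Omega(n)}x)_{n\ge1}$ is equidistributed with
respect to $\nu$. When $T$ swaps two points, this is the prime number
theorem. Recently, Wang and Yi \cite{WY} extended the three averaged results
above to this setting.

We state their theorems in a common notation. Let $N$ be a large integer,
$L=\log\log N$ and $[N]=\{1,\dots,N\}$, and let $\Eh$ denote the mean over
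$h\in[H]$. Fix $k,\ell\ge1$ and distinct integers $a_1,\dots,a_\ell$. We
consider three weights on $[N]$, all extended by zero to $\Z$:
\[
 w^{\rm int}(n)=1,\qquad
 w^{\rm pr}(n)=\frac N{\pi(N)}\one_{n\text{ prime}},\qquad
 w_{\ba}(n)=\prod_{i=1}^\ell\Lambda(n+a_i).
\]
Here the von Mangoldt function $\Lambda$ vanishes on the integers $\le0$.
Given one of these weights $w$, shifts $h,h_2,\dots,h_k\in[N]$ and
$f\in C(X)$, put $\kappa_N=\frac1N\sum_nw(n)$ and
\[
 S_h(n)=\Omega(n+h)+\sum_{j=2}^k\Omega(n+h_j),\qquad
 A_hf(x)=\frac1N\sum_{n\le N}w(n)f(T^{S_h(n)}x).
\]
Coincidences among the shifts, or between them and the $a_i$, are allowed.

\begin{theorem}\label{thm:int}
Let $w=w^{\rm int}$, $\ve>0$ and $f\in C(X)$. As $N\to\infty$,
\[
 \Eh\norm{A_hf-\nu(f)}_\infty\longrightarrow0,
\]
uniformly for $\exp(L^{1/2+\ve})\le H\le N$ and $h_2,\dots,h_k\in[N]$.
\end{theorem}

\begin{theorem}\label{thm:wt}
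Let $w=w^{\rm pr}$ or $w=w_{\ba}$, and let $\ve>0$ and $f\in C(X)$. As
$N\to\infty$,
\[
 \Eh\norm{A_hf-\kappa_N\nu(f)}_\infty\longrightarrow0,
\]
uniformly for $\exp(L^{1+\ve})\le H\le N$ and $h_2,\dots,h_k\in[N]$.
\end{theorem}

\begin{corollary}\label{cor}
In the setting of either theorem, and uniformly also in $x\in X$,
\[
 \Eh A_hf(x)=\kappa_N\nu(f)+o(1),\qquad
 \Eh|A_hf(x)|=\kappa_N|\nu(f)|+o(1).
\]
\end{corollary}

We have $\kappa_N=1$ for the first two weights, and $\kappa_N\to1$ for the
third when $\ell=1$. So these statements contain
\cite[Theorems 1.1--1.3]{WY}, where $H\ge\log N$ is assumed for the integers
and $H\ge\exp(\sqrt{\log N})$ for the other weights. Wang and Yi remark that
their method extends to $H\ge\exp(L^{1/2+\ve})$ and $H\ge\exp(L^{4+\ve})$
respectively. Theorem~\ref{thm:wt} goes beyond the second range.

We keep the outer framework of \cite{WY}. Its goal, going back to
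Kanigowski and Radziwi\l\l{} \cite[Remark 1.3]{BR}, is to show that the
distribution of $S_h$ is nearly invariant under translation by $1$.
Following Qi and Zheng \cite{QZ}, one does this through the Fourier
transform, which is a correlation of the multiplicative function
$u_\theta(n)=e^{2\pi i\theta\Omega(n)}$. Like \cite{WY}, we quote the
averaged Elliott theorem of \cite{MRT}. An input of this kind is needed,
because on two points Theorem~\ref{thm:int} is the averaged Chowla
conjecture in the stated range. Most of the work in \cite{WY} lies in two
further steps, and we replace each by an elementary inequality.

The first step bounds from below the distance between $u_\theta$ and the
twisted characters $\chi(n)n^{it}$. In \cite[Section 3]{WY}, the range
$|t|\le1$ is treated by the Siegel--Walfisz theorem and an oscillatory
integral. The range $|t|\ge1$ is treated by a second prime sum estimate and
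a power of $e^{2\pi i\theta}$ close to $1$. Taking powers is a familiar
device from the work of Granville and Soundararajan \cite{GS}. Our
observation is that the power should be aimed at $-1$. Then all $\theta$,
$\chi$ and $t$ are handled at once by the classical bound for $\lambda$
(Lemma~\ref{lem:distance}). After that, Theorem~\ref{thm:int} follows from
Fourier inversion and Tur\'an's inequality, with no division into small and
large frequencies.

The second step inserts the unbounded weights. In \cite[Section 4]{WY} it
uses the short exponential sum theorem \cite[Theorem 1.7]{MRT}, a fourth
moment bound for exponential sums over prime tuples
\cite[Proposition 2.7]{LT}, a circle method argument
\cite[Proposition 3.2]{LT}, and a decomposition of the shifts into blocks.
We use none of these. One application of the Cauchy--Schwarz inequality
separates the weight from $u_\theta$ (Lemma~\ref{lem:cross}), and leaves the
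bounded case together with a pointwise sieve bound. This lemma is a local
form of the identity behind the bounds of Pursley and Sarwate \cite{PS},
which involves all shifts. For bounded weights, a reduction to
autocorrelations by van der Corput's method appears in \cite{MRT}.

Section~\ref{sec:prelim} states the results that we quote.
Sections~\ref{sec:distance} and~\ref{sec:corr} contain the two
inequalities, Section~\ref{sec:shift} derives the shift invariance, and
Section~\ref{sec:proof} concludes. For Theorem~\ref{thm:int} alone,
Sections~\ref{sec:wtcorr} and~\ref{sec:wtshift} can be skipped.

\section{Preliminaries}\label{sec:prelim}

Write $e(t)=e^{2\pi it}$ and $\eta(J)=\log\log J/\log J$. Decreasing $\ve$
strengthens both theorems, so we assume $0<\ve\le2/5$. Implied constants may
depend on $k$, $\ell$, the $a_i$ and $\ve$, but never on $N$, $H$, $\theta$
or the shifts.

\subsection{The averaged Elliott theorem}
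For a multiplicative function $g$ with $|g|\le1$, let
\[
 M(g;Y)=\inf_{\chi,t}\sum_{p\le Y}
 \frac{1-\Re\bigl(g(p)\overline{\chi(p)p^{it}}\bigr)}p,
\]
where $\chi$ runs over the Dirichlet characters of modulus at most
$(\log Y)^{1/125}$, and $|t|\le10Y$.

\begin{theorem}[{\cite[Theorem 1.6]{MRT}}]\label{thm:MRT}
Let $10\le J\le Y$, and let $g_1,g_2\colon\N\to\C$ be bounded by $1$. If
$g\in\{g_1,g_2\}$ is multiplicative, then
\[
 \frac1{JY}\sum_{1\le d\le J}\Big|\sum_{n\le Y}g_1(n)g_2(n+d)\Big|
 \ll e^{-M(g;Y)/80}+\eta(J)+(\log Y)^{-1/3000}.
\]
\end{theorem}

This is \cite[(1.11)]{MRT} for two functions, with both linear forms equal
to $n+1$. Replacing $n+1$ by $n$ changes each inner sum by at most $2$, and
$M(g;Y)$ is no larger than the quantity $M$ used there.

\subsection{Classical estimates}
For large $Z$, characters $\chi$ of modulus at most $(\log Z)^{1/125}$, and
$|t|\le Z$, we have
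\begin{equation}\label{eq:liouville}
 \Re\sum_{\exp((\log Z)^{3/4})\le p\le Z}\frac{\chi(p)p^{it}}p\ge-O(1).
\end{equation}
This standard consequence of the Vinogradov--Korobov zero-free region
expresses that $\lambda$ is non-pretentious. It is the last inequality of
\cite[(1.12)]{MRT}, with the parameter there equal to $1/12$, after
subtracting $\sum1/p$ by Mertens' theorem. See also \cite[Remark 1.7]{LT}.

The Tur\'an--Kubilius inequality \cite[Chapter III.3]{Tenenbaum} gives
\begin{equation}\label{eq:turan}
 \sum_{n\le2N}(\Omega(n)-L)^2\ll NL.
\end{equation}

Finally, let $b_1,\dots,b_s\in[-Y,Y]$ be distinct integers and
$D=\prod_{i<j}|b_i-b_j|$. The upper bound sieve \cite[Theorem 7.16]{FI}, in
the form stated in \cite[Lemma 2.3]{LT}, gives for large $Y$
\begin{equation}\label{eq:sieve}
 \#\{n\le Y: n+b_1,\dots,n+b_s\text{ are prime}\}
 \ll_s\frac{Y(\log\log(10D))^s}{(\log Y)^s}.
\end{equation}
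Indeed, the factor at $p$ of the singular series is at most $1$ if
$p\nmid D$ and at most $(1-1/p)^{-s}$ if $p\mid D$, and
$D/\varphi(D)\ll\log\log(10D)$.

\section{The pretentious distance via the Liouville function}
\label{sec:distance}

The following is \cite[Lemma 3.2]{WY} with an explicit constant. The same
estimate is an input to the later paper \cite{WY2}.

\begin{lemma}\label{lem:distance}
For large $Y$ and $|\theta|\le1/2$, we have
$M(u_\theta;Y)\ge\frac1{32}\theta^2\log\log Y-O(1)$.
\end{lemma}

\begin{proof}
Since $M\ge0$, we may assume $\theta^2\log\log Y\ge1$. Let $z=e(\theta)$,
and let $m$ be the least positive integer with $m|\theta|\ge1/3$. Then
$m|\theta|\le2/3$, so $\Re z^m\le-1/2$. Hence every complex $\zeta$ with
$|\zeta|\le1$ satisfies
\[
 \tfrac12+\Re\zeta^m\le|\zeta^m-z^m|\le m|\zeta-z|
 \le\tfrac14+m^2|\zeta-z|^2.
\]
As $|\zeta-z|^2\le2-2\Re(z\overline\zeta)$, this gives
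\begin{equation}\label{eq:pointwise}
 2m^2\bigl(1-\Re(z\overline\zeta)\bigr)\ge\tfrac14+\Re\zeta^m.
\end{equation}

Take $\chi,t$ as in the definition of $M$ and put $\zeta=\chi(p)p^{it}$. Sum
\eqref{eq:pointwise} with weight $1/p$ over
$\exp((2\log Y)^{3/4})\le p\le Y$. By Mertens' theorem, the term $\frac14$
contributes $\frac1{16}\log\log Y+O(1)$. The term $\Re\zeta^m$ contributes
at least $-O(1)$, by \eqref{eq:liouville} for $\chi^m$, $mt$ and $Z=Y^2$.
Here we use $|mt|\le10Y\sqrt{\log\log Y}\le Y^2$ and
$\sum_{Y<p\le Y^2}1/p\ll1$. The omitted primes contribute nonnegatively to
the sum defining $M$. Dividing by $2m^2$ and using $1\le m\le1/|\theta|$
proves the lemma.
\end{proof}

\section{Averaged correlations}\label{sec:corr}

Fix $h_2,\dots,h_k\in[N]$ and $|\theta|\le1/2$. Let
$G(n)=w(n)\prod_{j=2}^ku_\theta(n+h_j)$ on $[N]$ and $G=0$ elsewhere, so
that $|G|=w$. We need to bound
\[
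 P_h(\theta)=\frac1N\sum_{n\le N}w(n)e(\theta S_h(n))
 =\frac1N\sum_{n\le N}G(n)u_\theta(n+h).
\]

\subsection{Bounded weights}

\begin{proposition}\label{prop:bounded}
Let $c=1/2560$, $Y\ge N$ and $10\le J\le Y$. If $g_1,g_2\colon\N\to\C$ are
bounded by $1$ and one of them is $u_\theta$, then
\[
 \frac1{JY}\sum_{1\le d\le J}\Big|\sum_{n\le Y}g_1(n)g_2(n+d)\Big|
 \ll e^{-c\theta^2L}+\eta(J).
\]
\end{proposition}

\begin{proof}
Insert Lemma~\ref{lem:distance} in Theorem~\ref{thm:MRT}, and note that
$(\log Y)^{-1/3000}\le e^{-c\theta^2L}$.
\end{proof}

\subsection{Prime weights}\label{sec:wtcorr}
For a finitely supported $F\colon\Z\to\C$, write
$R_F(d)=\sum_nF(n)\overline{F(n+d)}$.

\begin{lemma}\label{lem:cross}
Let $F,G\colon\Z\to\C$ be finitely supported, and let
$C(h)=\sum_nG(n)F(n+h)$. For every integer $H\ge1$,
\[
 \sum_{h=1}^H|C(h)|^2\le2\sum_{|d|\le2H}|R_F(d)|\,|R_G(d)|.
\]
\end{lemma}

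\begin{proof}
Put $V(m,n)=\sum_{|i|\le H}G(m-i)\overline{F(n+i)}$ for $m,n\in\Z$. Then
\[
 \sum_{|i|,|j|\le H}|C(i+j)|^2
 =\sum_{m,n}V(m,n)\overline{V(n,m)}
 \le\sum_{m,n}|V(m,n)|^2
 =\sum_{|i|,|j|\le H}R_F(i-j)R_G(i-j).
\]
The inequality is Cauchy--Schwarz. The two equalities follow by expanding
$V$ and summing over $m$ and $n$ separately; for the first, note that
$\sum_mG(m-i)F(m+j)=C(i+j)$. Each $h\in[H]$ occurs at least $H+1$ times as
$i+j$, and each $d$ occurs at most $2H+1$ times as $i-j$.
\end{proof}

In the rest of this section $w$ is $w_{\ba}$ or $w^{\rm pr}$. In the latter
case we set $\ell=1$ and $a_1=0$. In both cases $w\ll(\log N)^\ell$, and
$w(n)\ne0$ only if every $n+a_i$ is a prime power.

\begin{lemma}\label{lem:weights}
Let $10\le H\le N$. Then:
\begin{enumerate}
\item[(i)] $\kappa_N\ll1$;
\item[(ii)] $R_w(d)\ll N(\log\log H)^{2\ell}$ if $|d|\le2H$ and $d$ is not
of the form $a_i-a_j$;
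\item[(iii)] $\sum_{n\le N}w(n)\Omega(n+h)\ll NL$ for every $h\in[N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii), only $O(\sqrt N)$ values of $n$ involve a prime power that
is not a prime, and they contribute $O(\sqrt N(\log N)^{2\ell})$ to the sum
over $n$. Count the other $n$ by \eqref{eq:sieve} with $Y=3N$. For (i) use
the $\ell$ shifts $a_i$, so that $D\ll1$. For (ii) use the $2\ell$ distinct
shifts $a_i$ and $a_i+d$, so that $D\ll H^{\ell^2}$.

For (iii), define $B$ by $(3/2)^B=(\log N)^{\ell+2}$, so that $B\ll L$. Since
$t\le(3/2)^t$ for all real $t$, we have $\Omega\le B+(3/2)^{\Omega-B}$. By
(i), the term $B$ contributes $O(NL)$. By Mertens' theorem, the other term
contributes
\[
 \ll\frac1{(\log N)^2}\sum_{n\le2N}(3/2)^{\Omega(n)}
 \le\frac{2N}{(\log N)^2}\prod_{p\le2N}\Big(1-\frac3{2p}\Big)^{-1}
 \ll N.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:weighted}
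If $\exp(L^{1+\ve})\le H\le N$ and $L^{-2/5}\le|\theta|\le1/2$, then
\[
 \Eh|P_h(\theta)|^2\ll L^{-1-\ve/2}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:cross} to $F=u_\theta\one_{[2N]}$ and our function $G$.
Then $C(h)=NP_h(\theta)$ for $h\in[H]$, and $|R_G|\le R_w$. For the $O(1)$
values $d=a_i-a_j$, which include $0$, use $R_w(d)\ll N(\log N)^\ell$ and
$|R_F(d)|\le2N$. For the other $d$, bound $R_w(d)$ by
Lemma~\ref{lem:weights}(ii). Then sum $|R_F(d)|=|R_F(-d)|$ by
Proposition~\ref{prop:bounded}, with $g_1=u_\theta$, $g_2=\overline F$,
$Y=2N$ and $J=2H$. We obtain
\[
 \Eh|P_h(\theta)|^2\ll\frac{(\log N)^\ell}H
 +(\log\log H)^{2\ell}e^{-cL^{1/5}}
 +\frac{(\log\log H)^{2\ell+1}}{\log H}.
\]
The first term is at most $\exp(\ell L-L^{1+\ve})$, and the second is at
most $L^{2\ell}e^{-cL^{1/5}}$. The third is decreasing for large $H$, so it
is $O((\log L)^{2\ell+1}L^{-1-\ve})$.
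\end{proof}

\section{Shift invariance on average}\label{sec:shift}

For $r\in\Z$, let
\[
 \rho_h(r)=\frac1N\sum_{n\le N}w(n)\one_{S_h(n)=r},\qquad
 \Delta_h(r)=\rho_h(r)-\rho_h(r-1).
\]
Both are finitely supported and vanish for $r<0$, and
\begin{equation}\label{eq:fourier}
 \sum_r\Delta_h(r)e(r\theta)=(1-e(\theta))P_h(\theta),\qquad
 |1-e(\theta)|\le2\pi|\theta|.
\end{equation}

\subsection{The integers}

\begin{proposition}\label{prop:shift-int}
In the setting of Theorem~\ref{thm:int}, we have
$\Eh\sum_r|\Delta_h(r)|\ll L^{-\ve/3}$.
\end{proposition}

\begin{proof}
Invert \eqref{eq:fourier}, and apply Proposition~\ref{prop:bounded} with
$g_1=G$, $g_2=u_\theta$, $Y=N$ and $J=H$. For every $r$,
\[
 \Eh|\Delta_h(r)|
 \ll\int_{-1/2}^{1/2}|\theta|\bigl(e^{-c\theta^2L}+\eta(H)\bigr)\,d\theta
 \ll\frac1L+\eta(H)\ll L^{-1/2-\ve/2}.
\]
Let $K=L^{1/2+\ve/6}$. The $r$ with $|r-kL|\le K$ thus contribute
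$O(L^{-\ve/3})$. For each $h$, the other $r$ contribute at most twice the
proportion of $n\le N$ with $|S_h(n)-kL|>K-1$. For such $n$, one of the $k$
summands of $S_h(n)$ differs from $L$ by more than $(K-1)/k$. By
\eqref{eq:turan}, this proportion is $O(L/K^2)=O(L^{-\ve/3})$.
\end{proof}

\subsection{Primes and prime tuples}\label{sec:wtshift}
Here we use the mean square argument of \cite[Section 2]{QZ}.

\begin{proposition}\label{prop:shift-wt}
In the setting of Theorem~\ref{thm:wt}, we have
$\Eh\sum_r|\Delta_h(r)|\ll L^{-\ve/6}$.
\end{proposition}

\begin{proof}
Apply Parseval's identity to \eqref{eq:fourier}. Use
$|P_h(\theta)|\le\kappa_N\ll1$ for $|\theta|<L^{-2/5}$, and
Proposition~\ref{prop:weighted} for the other $\theta$. This gives
\[
 \Eh\sum_r|\Delta_h(r)|^2\ll L^{-6/5}+L^{-1-\ve/2}\ll L^{-1-\ve/2}.
\]
Let $K=L^{1+\ve/6}$. By Cauchy--Schwarz in $h$ and $r$, the range
$0\le r\le K$ contributes $O(K^{1/2}L^{-1/2-\ve/4})=O(L^{-\ve/6})$. For each
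$h$, Lemma~\ref{lem:weights}(iii) gives
\[
 \sum_{r>K}|\Delta_h(r)|\le2\sum_{r>K-1}\rho_h(r)
 \le\frac2{(K-1)N}\sum_{n\le N}w(n)S_h(n)\ll\frac LK=L^{-\ve/6}.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:int} and~\ref{thm:wt} and
Corollary~\ref{cor}}\label{sec:proof}

Let $\delta>0$. By unique ergodicity, the averages
$f_J=\frac1J\sum_{j=0}^{J-1}f\circ T^j$ tend to $\nu(f)$ uniformly
\cite[Theorem 6.19]{Walters}. Fix $J$ with
$\norm{f_J-\nu(f)}_\infty\le\delta$. We have
\[
 f=f_J+g-g\circ T,\qquad\text{where}\quad
 g=\sum_{j=0}^{J-1}\Big(1-\frac{j+1}J\Big)f\circ T^j.
\]
Since $A_h(g-g\circ T)(x)=\sum_{r\ge0}\Delta_h(r)g(T^rx)$, it follows that
\[
 \Eh\norm{A_hf-\kappa_N\nu(f)}_\infty
 \le\kappa_N\delta+\norm g_\infty\,\Eh\sum_r|\Delta_h(r)|.
\]
By Propositions~\ref{prop:shift-int} and~\ref{prop:shift-wt}, the last term
tends to zero as $N\to\infty$, uniformly in $H$ and $h_2,\dots,h_k$ in the
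stated ranges. As $\kappa_N\ll1$ and $\delta$ is arbitrary, both theorems
follow. By the triangle inequality, the left side also bounds both error
terms in Corollary~\ref{cor}, for every $x\in X$. \qed

\section{A problem}

For the Liouville function, \cite{MRT} only requires $H\to\infty$. The proof
of Proposition~\ref{prop:shift-int} needs $\eta(H)=o(L^{-1/2})$, because it
adds up the errors over about $\sqrt L$ values of $r$. Does
Theorem~\ref{thm:int} remain true for every $k$ when $H$ tends to infinity
arbitrarily slowly?

\end{document}
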